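\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\allowdisplaybreaks
\setlist{itemsep=0.2em,topsep=0.4em}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\title{The least volume in the Hamiltonian class\\ of the real form $S^{1,n-1}$ of the complex quadric}
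\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The real form $S^{1,n-1}=(S^1\times S^{n-1})/\Z_2$ is a totally geodesic
Lagrangian submanifold of the complex quadric $Q_n$.  Iriyeh, Sakai and Tasaki
showed that its Hamiltonian images have volume at least $\vol(S^n)$.  We solve
Oh's volume minimization problem for this series of real forms: for every
$n\ge3$ the infimum is exactly $2\vol(S^n)$.  For $n=3$ it is attained, and only
by the congruent copies of $S^{1,2}$, so this real form is Hamiltonian volume
minimizing.  For $n\ge4$ it is not attained.

The lower bound comes from a Crofton formula that counts only the intersection
points of one Floer degree.  Its integrand is an integral of a determinant over
one arc of the isotropy circle.  We show that the integrand increases when two
angles of the tangent plane are merged, compute its maximum, and classify the
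equality planes.  The upper bound is an explicit Hamiltonian isotopy that
degenerates to two Lagrangian spheres.
\end{abstract}

{\small\noindent\textbf{MSC 2020:} 53D12, 53C65 (primary); 53D40, 53C42, 49Q05 (secondary).\par}

\tableofcontents

\section{Introduction and main results}\label{sec:intro}

Let $Q_n$ be the Grassmannian of oriented two-planes $x\wedge y$ in $\R^{n+2}$,
with the metric induced from $\Lambda^2\R^{n+2}$.  This is the complex quadric
with its K\"ahler--Einstein metric.  Its real forms are the totally geodesic
Lagrangian submanifolds
\[
S^{k,n-k}=\{x\wedge y:\ x\in S^k\subset\R^{k+1},\ y\in S^{n-k}\subset\R^{n-k+1}\},
\qquad 0\le k\le n/2,
\]
where $\R^{n+2}=\R^{k+1}\oplus\R^{n-k+1}$.  The first of them, $S^{0,n}$, is a
unit sphere.  For a closed Lagrangian submanifold $L$ put
\[
\V(L)=\inf\{\vol(\phi L):\phi\in\Ham(Q_n)\}.
\]
The problem of computing such infima, and of deciding whether they are attained,
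goes back to Oh \cite{Oh90,Oh93m}.  One calls $L$ \emph{Hamiltonian volume
minimizing} if $\V(L)=\vol(L)$.  Kleiner and Oh established the analogous
property for $\RP^n\subset\mathbb{CP}^n$ \cite{Oh90}, and Iriyeh, Ono and Sakai
established it for $S^{1,1}\subset Q_2$ \cite{IOS}.  Iriyeh, Sakai and Tasaki
\cite[\S6]{IST} asked which real forms of $Q_n$ are minimizing.  Using an
inequality of L\^e \cite{Le}, they proved
\begin{equation}\label{eq:ist}
\V(S^{k,n-k})\ge\vol(S^n).
\end{equation}
This settles the case $k=0$.  For $k=1$ and $n\ge3$ it leaves the infimum
somewhere between $\vol(S^n)$ and $\vol(S^{1,n-1})=\pi\vol(S^{n-1})$.  The
second variation does not locate it: $S^{1,n-1}$ is Hamiltonian stable exactly
when $n\le4$ \cite{Oh90,MO}, and stability is only a local property.  We
determine the infimum in every dimension.

\begin{theorem}[The least volume]\label{thm:main}
For every $n\ge3$,
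\[
\V(S^{1,n-1})=2\vol(S^n).
\]
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $n=3$ this value is $4\pi^2=\vol(S^{1,2})$, so $S^{1,2}$ is
Hamiltonian volume minimizing.  A Hamiltonian image of $S^{1,2}$ has volume
$4\pi^2$ if and only if it equals $gS^{1,2}$ for some $g\in SO(5)$.
\item For $n\ge4$ every Hamiltonian image of $S^{1,n-1}$ has volume strictly
larger than $2\vol(S^n)$.
\end{enumerate}
\end{theorem}

The lower bound is a case of a general inequality.  Floer cohomology is taken
with $\Z_2$ coefficients and is graded by $\Z/n$, as recalled in
Section~\ref{sec:prelim}.

\begin{theorem}[Volume and one Floer degree]\label{thm:graded}
Let $n\ge3$, and let $N\subset Q_n$ be a closed connected monotone Lagrangian
submanifold whose minimal Maslov number is divisible by $n$.  Then, for every
$j\in\Z/n$,
\[
\vol(N)\ge\vol(S^n)\,\dim HF^j(N,S^{1,n-1}).
\]
If equality holds, then every tangent plane of $N$ is scalar or, when $n=3$,
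split, in the sense of Definition~\ref{def:angles}.
\end{theorem}

The plan of the proof is taken from Matuzas's work on the volume of unit vector
fields \cite{Mat}.  There a form on the unit tangent bundle of a sphere is
written as the integral of a determinant over a circle of rotations, its
equality planes are shown to be scalar, and the resulting rigid model is ruled
out by topology.  That circle is the geodesic flow, whose orbit space is a
quadric, and it reappears here as the centre of the isotropy group.  The
estimate in \cite{Mat} rests on Hadamard's inequality and is sharp only on
scalar planes.  Ours must also be sharp on the tangent planes of $S^{1,2}$, and
needs a different proof.

Combining a Crofton formula with a Lagrangian intersection inequality is the
method of Kleiner and Oh, used also in \cite{IOS,IST}.  Counting only the
critical points of a given index is classical in the theory of total absolute
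curvature \cite{CL}.  The new ingredients are the restriction of the Crofton
count to one Floer degree and the sharp estimate of the resulting integrand.

\subsection*{Proof architecture}
There are five steps.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The Floer cohomology of $S^{1,n-1}$ with itself has rank two in one
degree, because the Morse indices $0$ and $n$ agree modulo $n$.
\item In the Crofton formula, the zeros of a determinant cut the rotation circle
into $n$ arcs.  Fixing the degree selects one arc, which we call a lobe.
\item The mean area of a lobe increases when two angles of the tangent plane are
replaced by their average.  This leaves a one-variable inequality.
\item The equality planes integrate only to real forms.  This gives uniqueness
for $n=3$ and nonattainment for $n\ge4$.
\item An explicit exact Lagrangian isotopy has volume tending to $2\vol(S^n)$.
\end{enumerate}
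Step (i) is in Section~\ref{sec:prelim}, and steps (ii)--(v) occupy
Sections~\ref{sec:crofton}--\ref{sec:upper}.  The theorems are deduced in
Section~\ref{sec:proof}.

\section{Geometric setting and Floer conventions}\label{sec:prelim}

From now on $n\ge3$, $L=S^{1,n-1}$, and
$W_k=\int_{-\pi/2}^{\pi/2}\cos^kx\,dx$.  Thus $\vol(S^n)=W_{n-1}\vol(S^{n-1})$
and $(n-1)W_{n-2}=nW_n$.

\subsection{Lagrangian planes in the quadric}
For an orthonormal pair $(x,y)$, the tangent space of $Q_n$ at $x\wedge y$
consists of the vectors $a\wedge y+x\wedge b$ with $a,b\perp x,y$.  We identify
such a vector with $a+ib\in\C^n$.  The isotropy group $SO(2)\times SO(n)$ then
acts by unit scalars and real rotations.  On the manifold $T^1S^{n+1}$ of
orthonormal pairs, the K\"ahler form $\omega$ pulls back, up to sign, to
$d\langle y,dx\rangle$.

A Lagrangian plane in $\C^n$ has the form $U\R^n$ with $U$ unitary.  The real
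and imaginary parts of $UU^\top$ are commuting symmetric matrices.
Diagonalizing them gives an orthonormal basis $e_0,\dots,e_{n-1}$ of $\R^n$ in
which the plane is
\begin{equation}\label{eq:normal}
\xi=\operatorname{span}_\R\bigl(e^{ip_0}e_0,\dots,e^{ip_{n-1}}e_{n-1}\bigr).
\end{equation}

\begin{definition}\label{def:angles}
The numbers $p_k$ are the \emph{angles} of $\xi$.  They are defined modulo
$\pi$, up to order and a common translation.  The plane is \emph{scalar} if its
angles are $(0,\dots,0)$.  For $n=3$ it is \emph{split} if its angles are
$(0,\pi/2,\pi/2)$.
\end{definition}

The tangent planes of $S^{0,n}$ are scalar.  The tangent planes of the
translates of $L$ through a given point are
\[
\eta(\varphi,u)=e^{i\varphi}\bigl(i\R u\oplus u^\perp\bigr),
\qquad(\varphi,u)\in\R/\pi\Z\times\RP^{n-1},
\]
where $u$ is a unit vector and $u^\perp\subset\R^n$.  For $\xi$ as in
\eqref{eq:normal} and $X\in[0,\infty)^n$, put
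\begin{equation}\label{eq:D}
s_k=\sin(p_k-\varphi),\qquad c_k=\cos(p_k-\varphi),\qquad
D_X(\varphi)=\sum_{k}X_k\,c_k\prod_{l\ne k}s_l .
\end{equation}
The orthogonal projection of $\xi$ to $\eta(\varphi,u)^\perp$ has matrix
$uu^\top\operatorname{diag}(c_k)+(I-uu^\top)\operatorname{diag}(s_k)$.  This is
a rank-one perturbation of a diagonal matrix, and expanding its determinant
gives
\begin{equation}\label{eq:angle}
|\xi\wedge\eta(\varphi,u)|=|D_X(\varphi)|,\qquad X_k=u_k^2 .
\end{equation}

\subsection{Gradings and Floer groups}
We use Seidel's graded Lagrangians \cite[\S2]{Sei}.  The quadric is simply
connected and has minimal Chern number $n$.  Its bundle of Lagrangian planes
therefore has a $\Z/n$-covering whose monodromy along a loop in a fibre is the
Maslov index modulo $n$.  A \emph{graded plane} is a point of this covering.  A
\emph{grading} of a Lagrangian submanifold is a continuous lift of its tangent
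planes, and one exists when the minimal Maslov number is divisible by $n$.

Transverse graded planes have an index $\mu(\tilde\xi,\tilde\eta)\in\Z/n$, which
is locally constant.  Along a path $\varphi\mapsto e^{i\varphi}\tilde\eta$ the
index changes at each crossing by $\pm\dim(\xi\cap e^{i\varphi}\eta)$, always
with the same sign.

Let $N_0,N_1$ be closed connected monotone graded Lagrangians.  Their minimal
Maslov numbers are at least $3$, so $HF^*(N_0,N_1)$ is defined
\cite{Oh93,Sei}.  It is invariant under Hamiltonian isotopies, which carry the
gradings along.  If $N_0$ and $N_1$ are transverse and $\#_j(N_0,N_1)$ is the
number of intersection points of index $j$, then
\begin{equation}\label{eq:floer}
\#_j(N_0,N_1)\ge\dim HF^j(N_0,N_1).
\end{equation}
The real form $L$ is monotone, and the Maslov index of a disc on $L$ is the
Chern number of its double \cite[\S3]{IST}.  So $L$ has a grading, which we fix.

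\begin{lemma}[A degree of rank two]\label{lem:rank}
For every $\phi\in\Ham(Q_n)$ and every grading of $\phi L$, there is $j\in\Z/n$
with $\dim HF^j(\phi L,L)=2$.
\end{lemma}
\begin{proof}
The total dimension of $HF^*(L,L)$ is the sum of the $\Z_2$-Betti numbers of
$L$, which is $4$ \cite{Oh95,IST}.  The function $h=2x_1y_1+x_2y_2$ on
$L=(S^1\times S^{n-1})/\pm$ is Morse.  It has four critical points, with values
$-2,-1,1,2$ and indices $0,1,n-1,n$.  The graph of a small multiple of $dh$ is a
Hamiltonian image of $L$ which meets $L$ in these four points, so its Floer
differential vanishes.  Up to a common shift and sign, the Floer indices are the
Morse indices.  Exactly two of them, $0$ and $n$, agree modulo $n$.  Hamiltonian
invariance finishes the proof, since a change of grading only shifts the degrees.
\end{proof}

\section{The graded Crofton formula}\label{sec:crofton}

Suppose that all $X_k>0$.  Away from the angles,
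\begin{equation}\label{eq:gamma}
D_X=\Gamma\prod_ks_k,\qquad
\Gamma=\sum_kX_k\cot(p_k-\varphi),\qquad
\Gamma'=\sum_k\frac{X_k}{s_k^2}>0,
\end{equation}
where a prime denotes $\partial_\varphi$.  Hence $D_X$ has exactly one zero
strictly between two consecutive distinct angles, and this zero is simple.

Now normalize $p_0=0$ and write $p=(p_1,\dots,p_{n-1})\in[0,\pi]^{n-1}$.  Put
\[
J(p)=\Bigl(\max_{k\ge1}p_k-\pi,\ \min_{k\ge1}p_k\Bigr).
\]
On $J(p)$ one has $s_k>0$ for $k\ge1$.  If $p\in(0,\pi)^{n-1}$, then $D_X(0)>0$
and $D_X$ has two zeros $\varphi_-<0<\varphi_+$ in $J(p)$.  Therefore
\begin{equation}\label{eq:lobe}
J(p)\cap\{D_X>0\}=(\varphi_-,\varphi_+).
\end{equation}
We call this interval the \emph{lobe} around $p_0$.

\begin{definition}
Let $X_0,\dots,X_{n-1}$ be the squares of independent standard Gaussian
variables, and let $[t]_+=\max(t,0)$.  The \emph{lobe function} is
\[
A(p)=\E\int_{J(p)}[D_X(\varphi)]_+\,d\varphi,\qquad p\in[0,\pi]^{n-1}.
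\]
It is continuous and symmetric in $p_1,\dots,p_{n-1}$.
\end{definition}

Let $G=\operatorname{Spin}(n+2)$, with Haar probability measure $dg$.  It acts
on $Q_n$ by Hamiltonian isometries.  Being simply connected, it also acts on
graded planes.

\begin{proposition}[Graded Crofton formula]\label{prop:crofton}
Let $N\subset Q_n$ be a closed graded Lagrangian submanifold and let $j\in\Z/n$.
For each $(z,z')\in N\times L$ there is $p(z,z')\in[0,\pi]^{n-1}$ such that
$(0,p(z,z'))$ lists the angles of $T_zN$, and
\[
\int_G\#_j(N,gL)\,dg
=\frac1{\vol(S^n)\vol(L)}\int_N\int_LA\bigl(p(z,z')\bigr)\,dz'\,dz .
\]
\end{proposition}
\begin{proof}
For almost every $g$ the intersection $N\cap gL$ is transverse.  The area formula
on the incidence manifold $\{(g,z):z\in N\cap gL\}$ gives Howard's integral
formula \cite[\S2]{How}, in which each intersection point may carry a Borel
weight.  With the weight $\one_{\{\mu=j\}}$ it reads
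\begin{equation}\label{eq:howard}
\int_G\#_j(N,gL)\,dg=C\int_N\int_LB_j(z,z')\,dz'\,dz .
\end{equation}
Here $C$ depends only on $n$, and $B_j(z,z')$ is $\pi n$ times the mean of
$\one_{\{\mu=j\}}\,|T_zN\wedge gT_{z'}L|$ over the coset $\{g:gz'=z\}$.

Fix $z,z'$ and put $\xi=T_zN$.  As $g$ runs through the coset,
$gT_{z'}L=\eta(\varphi,u)$ with $(\varphi,u)$ uniformly distributed.  The loop in
$\varphi$ has Maslov index $\pm n$.  Loops in $\RP^{n-1}$ have finite order, and
so have Maslov index zero.  Thus $\eta$ lifts to a continuous family
$\tilde\eta(\varphi,u)$ of graded planes.  The coset is connected, because $Q_n$
is simply connected.  By uniqueness of lifts we may therefore choose
$\tilde\eta$ so that it gives the grading of $gT_{z'}L$ for all $g$ in the coset.

A standard Gaussian vector in $\R^n$ has a uniform direction $u$, and an
independent length whose square has mean $n$.  So \eqref{eq:angle} gives
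\begin{equation}\label{eq:Bj}
B_j(z,z')=\E\int_0^\pi
\one_{\{\mu(\tilde\xi,\tilde\eta(\varphi,u))=j\}}\,|D_X(\varphi)|\,d\varphi .
\end{equation}

Assume first that the angles of $\xi$ are distinct modulo $\pi$.  If all
$u_k\ne0$, then $D_X$ has $n$ simple zeros on $\R/\pi\Z$.  They cut this circle
into $n$ arcs, each containing one angle.  At each zero the two planes meet in a
line, and the index moves by one step in a fixed direction.  Hence exactly one
arc has index $j$.

The angle contained in this arc does not depend on $u$.  Indeed,
$D_X(p_k)=X_k\prod_{l\ne k}\sin(p_l-p_k)$ is nonzero whenever $u_k\ne0$.  The
set $\{u_k\ne0\}\subset\RP^{n-1}$ is connected, so the index at $(p_k,u)$ is
constant on it.  Relabel and translate the angles so that the one of index $j$
is $p_0=0$, and choose the others in $(0,\pi)$.  By \eqref{eq:lobe},
$B_j(z,z')=A(p)$.

The integrand in \eqref{eq:Bj} is continuous in $\tilde\xi$, since $D_X$
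vanishes wherever the index is undefined.  For general $\xi$, approximate by
planes with distinct angles and pass to a subsequence along which $p$ converges.
This gives $B_j(z,z')=A(p)$ again.

To find $C$, sum \eqref{eq:howard} over $j$ for
$N=S^{0,n}=\{e\wedge v:v\perp e\}$.  If $e$ has nonzero components $e',e''$ in
both summands of $\R^2\oplus\R^n$, then $N\cap L$ consists of the two
orientations of $\operatorname{span}(e',e'')$.  So the left side is $2$.  For
scalar planes,
$\sum_jB_j=n\int_0^\pi|\cos\varphi|\sin^{n-1}\varphi\,d\varphi=2$.  Hence
$C\vol(S^n)\vol(L)=1$.
\end{proof}

\section{The lobe inequality and its equality cone}\label{sec:lobe}

\begin{theorem}[Sharp bound and equality cone]\label{thm:lobe}
For all $p\in[0,\pi]^{n-1}$ one has $A(p)\le1$.  Equality holds exactly for
$p=(0,\dots,0)$, for $p=(\pi,\dots,\pi)$, and, when $n=3$, for
$p=(\pi/2,\pi/2)$.
\end{theorem}

We first reduce to $p_1=\dots=p_{n-1}$, and then treat that case directly.

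\subsection{Merging two angles}

\begin{lemma}[A correlation inequality]\label{lem:cheb}
Let $H$ and $Y$ be independent integrable random variables with $Y\ge0$ and
$\E Y=1$, and let $\kappa\in\R$.  If $\chi$ is the indicator of
$\{H+\kappa Y>0\}$ or of $\{H+\kappa Y\ge0\}$, then
\[
\E\bigl[\chi\,(H-Y\,\E H)\bigr]\ge0 .
\]
\end{lemma}
\begin{proof}
Since $H-Y\E H$ has mean zero, the left side is unchanged when
$(H,\kappa,\chi)$ is replaced by $(-H,-\kappa,1-\chi)$.  We may thus assume
$\kappa\le0$.  If $\E H\le0$, the integrand is nonnegative, because $H\ge0$
wherever $\chi=1$.  Suppose $\E H>0$.  The function $\chi$ is nondecreasing in
$H$ and nonincreasing in $Y$.  Chebyshev's association inequality, applied in
each variable, gives $\E[\chi H]\ge\E\chi\cdot\E H\ge\E[\chi Y]\cdot\E H$.
\end{proof}

\begin{lemma}[Merging]\label{lem:merge}
Let $p\in(0,\pi)^{n-1}$, with $p_1=\rho-\eps$, $p_2=\rho+\eps$ and $\eps>0$.
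Then $\partial_\eps A<0$, where $\rho$ and the other angles are held fixed.
\end{lemma}
\begin{proof}
Note that $0<\eps<\pi/2$.  In polar coordinates,
\[
X_1=Y(1+\cos2\beta),\qquad X_2=Y(1-\cos2\beta),
\]
where $Y$ is exponential with mean $1$, $\beta$ is uniform on $(0,\pi/2)$, and
$Y$, $\beta$ and the remaining $X_k$ are independent.  Put $x=\rho-\varphi$ and
\[
F=\prod_{l\ne1,2}s_l,\qquad
H=\sum_{k\ne1,2}X_k\,c_k\prod_{l\ne1,2,k}s_l .
\]
The index $0$ occurs in both expressions.  We have $\E H=-F'$,
$s_1s_2=\sin^2x-\sin^2\eps$, and
\begin{equation}\label{eq:Dsplit}
D:=D_X=s_1s_2\,H+YF\,(\sin2x+\cos2\beta\sin2\eps).
\end{equation}

\emph{Step 1: the derivative.}
The zeros $\varphi_\pm$ are simple, so they depend smoothly on $\eps$ and on
$X\in(0,\infty)^n$.  Also $|\partial_\eps D|$ is at most a constant times
$\sum X_k$.  Differentiating $A=\E\int_{\varphi_-}^{\varphi_+}D$ gives
\[
\partial_\eps A
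=-\sin2\eps\;\E\int_{\varphi_-}^{\varphi_+}H\,d\varphi
+2\cos2\eps\;\E\bigl[Y\cos2\beta\;b\bigr],
\qquad
b:=\int_{\varphi_-}^{\varphi_+}F\,d\varphi .
\]
Since $D'(\varphi_-)>0>D'(\varphi_+)$, we have
$\partial_\beta\varphi_\pm=\pm\partial_\beta D/|D'|$.  By \eqref{eq:Dsplit},
\[
\partial_\beta b
=-2Y\sin2\beta\,\sin2\eps\sum_\pm\frac{F^2}{|D'|}(\varphi_\pm).
\]
As $b$ is bounded and monotone in $\beta$, integration by parts gives
$\int_0^{\pi/2}b\cos2\beta\,d\beta
=-\frac12\int_0^{\pi/2}\partial_\beta b\,\sin2\beta\,d\beta$.
Using $Y^2\sin^22\beta=X_1X_2$, we obtain
\begin{equation}\label{eq:deriv}
\frac{\partial_\eps A}{\sin2\eps}
=-\E\int_{\varphi_-}^{\varphi_+}H\,d\varphi
+\cos2\eps\;\E\sum_\pm\frac{2X_1X_2F^2}{|D'|}(\varphi_\pm).
\end{equation}

\emph{Step 2: the boundary term.}
At $\varphi_\pm$, formula \eqref{eq:gamma} and the AM--GM inequality give
\[
|D'|=|F|\,s_1s_2\,\Gamma'
>|F|\,s_1s_2\Bigl(\frac{X_1}{s_1^2}+\frac{X_2}{s_2^2}\Bigr)
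\ge2|F|\sqrt{X_1X_2}.
\]
Hence $2X_1X_2F^2/|D'|<\sqrt{X_1X_2}\,|F|\le Y|F|$.  On $J(p)$ the function $F$
has the sign of $s_0=-\sin\varphi$, so
\[
\sum_\pm|F(\varphi_\pm)|=F(\varphi_-)-F(\varphi_+)
=\int_{\varphi_-}^{\varphi_+}\E H\,d\varphi .
\]
Insert this in \eqref{eq:deriv}, and use $\cos2\eps\le1$ and \eqref{eq:lobe}:
\[
\frac{\partial_\eps A}{\sin2\eps}
<-\int_{J(p)}\E\bigl[\one_{\{D>0\}}\,(H-Y\,\E H)\bigr]\,d\varphi .
\]

\emph{Step 3: the sign.}
Fix $\varphi\in J(p)$ and condition on $\beta$.  Since $s_1s_2>0$, formula
\eqref{eq:Dsplit} shows that $\{D>0\}=\{H+\kappa Y>0\}$ for a constant $\kappa$.
By Lemma~\ref{lem:cheb}, the last integrand is nonnegative.
\end{proof}

\subsection{The diagonal}
Let $p_1=\dots=p_{n-1}=\pi/2-a$ with $|a|\le\pi/2$.  Put $x=\varphi+a$ and
$w=X_0/\sum X_k$.  The variable $w$ is independent of $\sum X_k$, and is
distributed as the square of a coordinate on $S^{n-1}$.  In particular,
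\begin{equation}\label{eq:moments}
\E w=\frac1n,\qquad \E w^2=\frac3{n(n+2)},\qquad
\E(1-w)^2=\frac{n^2-1}{n(n+2)} .
\end{equation}
Here $J(p)=\{|x|<\pi/2\}$ and
\[
D_X=\Bigl(\sum X_k\Bigr)\cos^{n-2}x\,
\bigl[w\cos x\cos(x-a)-(1-w)\sin x\sin(x-a)\bigr].
\]
Hence $A(p)=\Psi_n(\cos a,\sin a)$, where
\begin{equation}\label{eq:Psi}
\Psi_n(P,R)=n\,\E\int_{-\pi/2}^{\pi/2}\cos^{n-2}x\,
\bigl[P(w-\sin^2x)+R\sin x\cos x\bigr]_+\,dx .
\end{equation}
The function $\Psi_n$ is convex, positively homogeneous, and even in $R$.

\begin{lemma}[The one-variable inequality]\label{lem:diag}
Let $P,R\ge0$ and $P^2+R^2=1$.  Then $\Psi_n(P,R)\le1$, with equality exactly
when $P=0$, or when $n=3$ and $P=1$.
\end{lemma}
\begin{proof}
First, $\Psi_n(0,1)=n\int_0^{\pi/2}\cos^{n-1}x\sin x\,dx=1$.  Now write
$(P,R)=(\cos a,\sin a)$, and put $v=1-2w$ and $t=x-a/2$.  The bracket in
\eqref{eq:Psi} equals $\frac12(\cos2t-Pv)$.  It is nonpositive at
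$x=\pm\pi/2$.  So, defining $h\in[0,\pi/2]$ by $\cos2h=Pv$, we get
\begin{equation}\label{eq:Psih}
\Psi_n=\frac n2\,\E\int_{-h}^h
\cos^{n-2}\Bigl(\frac a2+t\Bigr)\,(\cos2t-Pv)\,dt .
\end{equation}

\emph{The case $n=3$.}
Here $w=u^2$ with $u$ uniform on $[0,1]$.  Since
$\cos2t-Pv=2(\sin^2h-\sin^2t)$, formula \eqref{eq:Psih} gives
\[
\Psi_3=4\cos\frac a2\;\E\sin^3h=\sqrt{1+P}\;I_{3/2},
\qquad
I_r:=\int_0^1(1-P+2Pu^2)^r\,du .
\]
For $P=1$ this equals $1$.  Let $0<P<1$.  Integration by parts gives
$(1+2r)I_r=(1+P)^r+2r(1-P)I_{r-1}$.  Applying this twice,
\[
\Psi_3=\frac{(1+P)(5-P)}8+\frac38(1-P)^2\sqrt{1+P}\;I_{-1/2}.
\]
With $\lambda^2=2P/(1+P)$,
\[
\sqrt{1+P}\;I_{-1/2}=\frac{\operatorname{artanh}\lambda}{\lambda}
=\sum_{k\ge0}\frac{\lambda^{2k}}{2k+1}
<1+\frac{\lambda^2}{3(1-\lambda^2)}=\frac{3-P}{3(1-P)} .
\]
Therefore $8\Psi_3<(1+P)(5-P)+(1-P)(3-P)=8$.

\emph{The case $n=4$.}
Discarding the part of the integrand that is odd in $t$, we find
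\[
\Psi_4=\E\int_{-h}^h(1+P\cos2t)(\cos2t-Pv)\,dt .
\]
The integrand vanishes at $t=\pm h$.  Along the unit circle, for $0<P<1$,
\[
\frac{d\Psi_4}{dP}
=\E\int_{-h}^h\bigl(\cos^22t-v-2Pv\cos2t\bigr)\,dt
=\E\Bigl[(1-2v)h-\frac32Pv\sin2h\Bigr].
\]
Here $v=\cos\psi$, where $\psi$ has density $(1+\cos\psi)/\pi$ on $[0,\pi]$.
Also $h=\frac\pi4-\frac12\arcsin(Pv)$ and $\E(1-2v)=0$.  The terms odd in $v$
integrate to zero against $d\psi$, so
\[
\frac{d\Psi_4}{dP}=\frac1{2\pi}\int_0^\pi
\Bigl(v\arcsin(Pv)-3Pv^2\sqrt{1-P^2v^2}\Bigr)\,d\psi .
\]
By convexity, $v\arcsin(Pv)\le Pv\arcsin v=P(\frac\pi2-\psi)\cos\psi$.
Moreover $\sqrt{1-P^2v^2}>\sin\psi$ unless $v=0$.  Since
\[
\int_0^\pi\Bigl(\frac\pi2-\psi\Bigr)\cos\psi\,d\psi
=2=3\int_0^\pi\cos^2\psi\sin\psi\,d\psi ,
\]
the derivative is negative.  Hence $\Psi_4<1$ for $0<P\le1$.

\emph{The case $n\ge5$.}
We prove two estimates and interpolate between them.  Put
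$K(x)=\cos^{n-1}x\sin x$.  Then $K'=\cos^{n-2}x\,(1-n\sin^2x)$ and
$K(0)=K(\pi/2)=0$.

Write $w=\sin^2y$, where $y$ has density $2\cos^{n-2}y/W_{n-2}$ on $(0,\pi/2)$.
Then
\begin{align*}
\Psi_n(1,0)
&=\frac4{W_{n-2}}\iint_{0<x<y<\pi/2}
\bigl(K'(x)\cos^{n-2}y-K'(y)\cos^{n-2}x\bigr)\,dx\,dy\\
&=\frac8{W_{n-2}}\int_0^{\pi/2}K(x)\cos^{n-2}x\,dx
=\frac4{nW_n}.
\end{align*}
The sequence $nW_n$ increases, because
$W_{n+1}\ge W_{n+2}=\frac{n+1}{n+2}W_n$.  As $5W_5=16/3$,
\begin{equation}\label{eq:end}
\Psi_n(1,0)\le\frac34 .
\end{equation}

Next let $P,R>0$.  In \eqref{eq:Psi}, combine the points $x$ and $-x$ by the
identity $[U+V]_++[U-V]_+=U+V+[\,|U|-V]_+$, valid for $V\ge0$.  The term $U$
contributes $P\int_0^{\pi/2}K'=0$, and the term $V$ contributes $R$.  Thus
\[
\Psi_n=R+n\,\E\int_0^{\pi/2}\cos^{n-2}x\,
\bigl[P\,|w-\sin^2x|-R\sin x\cos x\bigr]_+\,dx .
\]
Where $\sin^2x<w$, substitute $\tau=\tan x$.  This part of the integral is at
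most
\[
\int_0^\infty\cos^{n+2}x\;[Pw-R\tau]_+\,d\tau\le\frac{P^2w^2}{2R}.
\]
Where $\sin^2x>w$, substitute $\tau=\cot x$.  This part is at most
\[
\int_0^\infty\cos^{n-2}x\,\sin^4x\;[P(1-w)-R\tau]_+\,d\tau
\le m_n\frac{P^2(1-w)^2}{2R},
\]
where
\[
m_n=\max_x\cos^{n-2}x\sin^4x
=\Bigl(1+\frac4{n-2}\Bigr)^{-(n-2)/2}\frac{16}{(n+2)^2}.
\]
The first factor decreases with $n$, and for $n=5$ it is $(3/7)^{3/2}<2/7$.
Hence
\[
(n^2-1)m_n<\frac{32}7\cdot\frac{n^2-1}{n^2-4}\cdot\frac{n-2}{n+2}
\le\frac{256}{343}(n-2)<\frac34(n-2).
\]
By \eqref{eq:moments},
\begin{equation}\label{eq:near}
\Psi_n(P,R)\le R+\frac{3+(n^2-1)m_n}{2(n+2)}\,\frac{P^2}R
<R+\frac38\,\frac{P^2}R .
\end{equation}

If $3/5\le R<1$, then $\frac38(1+R)\le R$, and \eqref{eq:near} gives
$\Psi_n<1$.  If $R<3/5$, write
$(P,R)=\frac53R\,(\frac45,\frac35)+(P-\frac43R)\,(1,0)$.  Both coefficients are
nonnegative, so convexity and \eqref{eq:end} give
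\[
\Psi_n(P,R)\le\frac53R+\frac34\Bigl(P-\frac43R\Bigr)
=\frac34\cos a+\frac23\sin a .
\]
The right side is strictly increasing while $\tan a\le8/9$, and it equals $1$
when $\tan a=3/4$.  Here $\tan a<3/4$, so $\Psi_n<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lobe}]
By Lemma~\ref{lem:merge}, symmetry and continuity, replacing two coordinates of
$p\in[0,\pi]^{n-1}$ by their average does not decrease $A$.  Let $\bar p$ be the
mean of the coordinates of $p$.  Among the maximizers of $A$ on the compact set
of points with mean $\bar p$, choose one with least Euclidean norm.  Its
coordinates must all be equal.  Therefore
\[
A(p)\le A(\bar p,\dots,\bar p)=\Psi_n(\sin\bar p,\,|\cos\bar p|)\le1 .
\]
If $A(p)=1$, Lemma~\ref{lem:diag} leaves two possibilities.  Either
$\bar p\in\{0,\pi\}$, and then every $p_k$ equals $\bar p$.  Or $n=3$ and
$\bar p=\pi/2$, and then the strict inequality in Lemma~\ref{lem:merge} forces
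$p_1=p_2$.  Conversely, Lemma~\ref{lem:diag} gives $A=1$ at the listed points.
\end{proof}

\section{Rigidity of the equality planes}\label{sec:rigidity}

\begin{proposition}\label{prop:rigidity}
Let $N\subset Q_n$ be a closed connected Lagrangian submanifold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If all tangent planes of $N$ are scalar, then $N$ is congruent to
$S^{0,n}$.
\item If $n=3$, $N$ is minimal, and all its tangent planes are split, then $N$
is congruent to $S^{1,2}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Near any of its points, $N$ lifts to a family of orthonormal pairs $(x,y)$.  The
form $\langle y,dx\rangle$ is closed on $N$, so after rotating the pairs we may
assume that it vanishes.  After a further constant rotation, $x$ is an immersion
into $S^{n+1}$ near the given point, with unit normal $y$.  The tangent plane of
$N$ is the image of $dx+i\,dy$.  Its angles are therefore $-\arctan\kappa_l$,
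where the $\kappa_l$ are the principal curvatures of $x$.

In case (i) the hypersurface is totally umbilic.  It is thus part of a round
hypersphere with some centre $e$, and $x\wedge y$ lies in
$\{e\wedge v:v\perp e\}$.

In case (ii) we use Palmer's formula \cite{Pal}: the mean curvature form of $N$
is a nonzero constant multiple of $d\sum_l\arctan\kappa_l$.  So this sum is
locally constant.  The differences of the angles are fixed, hence each
$\kappa_l$ is locally constant.  There are two distinct principal curvatures, of
multiplicities $1$ and $2$.  By Cartan's classification \cite{Car}, the
hypersurface is part of a standard product $S^1(r)\times S^2(\sqrt{1-r^2})$.
Then $x\wedge y$ lies in a congruent copy of $S^{1,2}$.

In both cases $N$ is totally geodesic and has an open subset in common with a
copy of the model.  Both submanifolds are closed and connected, so they coincide.
\end{proof}

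The next observation is well known; see, for instance, \cite{Urb}.

\begin{lemma}\label{lem:minimal}
If $N=\phi L$ with $\phi\in\Ham(Q_n)$ and $\vol(N)=\V(L)$, then $N$ is minimal.
\end{lemma}
\begin{proof}
In a K\"ahler--Einstein manifold, the mean curvature form of a Lagrangian
submanifold is closed, and its cohomology class is preserved by Hamiltonian
isotopies \cite{Oh94}.  The form vanishes on $L$, so on $N$ it equals $dh$ for
some function $h$.  The first variation of volume along the Hamiltonian field of
an extension of $h$ is a nonzero multiple of $\int_N|dh|^2$.  It must vanish, so
$dh=0$.
\end{proof}

\section{Degeneration to two spheres}\label{sec:upper}

\begin{proposition}\label{prop:upper}
There are Hamiltonian images $L_t$ of $L$, for $t\ge0$, with
$\vol(L_t)\to2\vol(S^n)$ as $t\to\infty$.
\end{proposition}
\begin{proof}
Let $x(s)=(\cos s,\sin s)\in\R^2$, with derivative $\dot x$, and let
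$y\in S^{n-1}\subset\R^n$.  Put
\[
\vartheta=\vartheta_t(s)=\arctan(t\sin2s),\qquad
Y=\sin\vartheta\;\dot x+\cos\vartheta\;y,\qquad
\iota_t(s,y)=x\wedge Y .
\]
The map $\iota_t$ is invariant under $(s,y)\mapsto(s+\pi,-y)$.  It is therefore
defined on $L$, and $\iota_0$ is the inclusion.  Since $\cos\vartheta>0$, the
plane $x\wedge Y$ meets $\R^2$ exactly in the line $\R x$.  So the plane
determines $\pm(x,y)$, and $\iota_t$ is injective.

Let $Z=\cos\vartheta\;\dot x-\sin\vartheta\;y$.  Then
\[
\partial_s\iota_t=\cos\vartheta\;Z\wedge Y+\dot\vartheta\;x\wedge Z,
\qquad
d_y\iota_t=\cos\vartheta\;x\wedge dy .
\]
Thus $\iota_t$ is an embedding, with induced metric
$(\cos^2\vartheta+\dot\vartheta^2)\,ds^2+\cos^2\vartheta\,|dy|^2$.

The function $\sin\vartheta_t$ is odd and $\pi$-periodic.  Hence
$f_t(s)=\int_0^s\sin\vartheta_t$ is $\pi$-periodic and defines a function on
$L$.  On the product of the $t$-axis with $S^1\times S^{n-1}$ we have
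$\langle Y,dx\rangle=\partial_sf_t\,ds$.  The pullback of $\omega$ to this
product is therefore $\pm\,dt\wedge d(\partial_tf_t)$.  This says that $\iota_t$
is an exact Lagrangian isotopy.  Extending the functions $\partial_tf_t$ from
$L_t=\iota_t(L)$ to $Q_n$ shows that each $L_t$ is a Hamiltonian image of $L$.

Finally,
\[
\vol(L_t)=\vol(S^{n-1})\int_0^\pi
\cos^{n-1}\vartheta\,\sqrt{\cos^2\vartheta+\dot\vartheta^2}\;ds .
\]
The square root lies between $|\dot\vartheta|$ and
$|\dot\vartheta|+\cos\vartheta$.  As $t\to\infty$, dominated convergence gives
$\int_0^\pi\cos^n\vartheta\,ds\to0$, while
\[
\int_0^\pi\cos^{n-1}\vartheta\,|\dot\vartheta|\,ds
=4\int_0^{\arctan t}\cos^{n-1}\theta\,d\theta\longrightarrow2W_{n-1}.
\]
The limit of the volumes is $2W_{n-1}\vol(S^{n-1})=2\vol(S^n)$.
\end{proof}

\begin{remark}
The volume of $L_t$ concentrates near $s=0$ and $s=\pi/2$.  There $L_t$
approaches the two spheres $\{e\wedge v:v\perp e\}$ with $e=x(0)$ and
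$e=x(\pi/2)$.  Their tangent planes are scalar, as Theorem~\ref{thm:lobe}
predicts.
\end{remark}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:graded}]
Grade $N$.  By \eqref{eq:floer} and Hamiltonian invariance,
$\#_j(N,gL)\ge\dim HF^j(N,L)$ for almost every $g\in G$.
Proposition~\ref{prop:crofton} and Theorem~\ref{thm:lobe} then give
\[
\dim HF^j(N,L)
\le\frac1{\vol(S^n)\vol(L)}\int_N\int_LA\bigl(p(z,z')\bigr)\,dz'\,dz
\le\frac{\vol(N)}{\vol(S^n)} .
\]
If equality holds, then $A(p(z,z'))=1$ almost everywhere.  By
Theorem~\ref{thm:lobe}, $T_zN$ is then scalar or split for almost every $z$.
These are closed conditions, so one of them holds at every point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N=\phi L$.  Lemma~\ref{lem:rank} and Theorem~\ref{thm:graded} give
$\vol(N)\ge2\vol(S^n)$.  Together with Proposition~\ref{prop:upper}, this proves
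$\V(L)=2\vol(S^n)$.

Suppose that $\vol(N)=2\vol(S^n)$.  The points of $N$ with scalar tangent plane
and those with split tangent plane form two disjoint closed sets covering $N$.
Since $N$ is connected, only one type occurs.  In the scalar case
Proposition~\ref{prop:rigidity}(i) would make $N$ a sphere.  This is impossible,
because $N$ is covered by $S^1\times S^{n-1}$.  So $n=3$ and all tangent planes
are split, which proves (ii).

For $n=3$, Lemma~\ref{lem:minimal} and Proposition~\ref{prop:rigidity}(ii) show
that $N$ is congruent to $S^{1,2}$.  Conversely, the congruent copies of
$S^{1,2}$ are Hamiltonian images of it, and their volume is
$\pi\vol(S^2)=4\pi^2=2\vol(S^3)$.  This proves (i).
\end{proof}

\section{Consequences, limitations, and open questions}\label{sec:remarks}

\subsection{The role of the dimension}
For $n\ge3$, Theorem~\ref{thm:main} gives
\[
\frac{\V(S^{1,n-1})}{\vol(S^{1,n-1})}=\frac{2W_{n-1}}\pi .
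\]
This ratio is $1$ for $n=3$, equals $8/(3\pi)$ for $n=4$, and decreases to zero.
Combined with \cite{IOS}, it shows that $S^{1,n-1}$ is Hamiltonian volume
minimizing exactly for $n=2$ and $n=3$.  For $n=4$ the Hamiltonian class
contains a Hamiltonian stable, totally geodesic member, but no member of least
volume.

Dimension three is a borderline case.  The smooth minimizer is unique up to
congruence, yet Proposition~\ref{prop:upper} gives a minimizing sequence that
degenerates to two spheres.  These two ways of approaching the infimum
correspond to the two kinds of equality plane in Theorem~\ref{thm:lobe}.

\subsection{What is not proved}
Theorem~\ref{thm:main} answers the question of Iriyeh, Sakai and Tasaki for the
series $k=1$.  It makes no claim about $S^{k,n-k}$ for $k\ge2$.  The proof uses
that $\eta(\varphi,u)$ differs from a scalar plane in only one direction.  This
is what makes the determinant \eqref{eq:D} linear in $X$ and its zeros interlace
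with the angles.

\begin{problem}
Compute $\V(S^{k,n-k})$ for $2\le k\le n/2$.  In particular, is
$S^{2,2}\subset Q_4$ Hamiltonian volume minimizing?
\end{problem}

\end{document}
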